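\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{Increasing Hamiltonian paths by planting and thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Order the edges of $K_n$ uniformly at random, and call a path
  \emph{increasing} if it traverses its edges in that order. Lavrov and Loh
  proved that an increasing Hamiltonian path exists with probability at
  least $1/e-o(1)$, by finding the asymptotics of the second moment of the
  number of such paths. Martinsson raised the probability to $1-o(1)$ by
  finding the asymptotics of the third moment.

  We give a short, self-contained proof of both existence statements. We
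  plant an increasing Hamiltonian path and then erase most of it. The
  resulting ordering is close to uniform, yet it still has many increasing
  Hamiltonian paths. No asymptotic formula for a higher moment is needed:
  the main calculation is a single upper bound whose constant is irrelevant.
\end{abstract}

\maketitle

\section{Introduction}

Every long sequence of distinct numbers has a long monotone subsequence, by a
theorem of Erd\H{o}s and Szekeres~\cite{ES}. Chv\'atal and
Koml\'os~\cite{CK} asked what happens when the numbers are written on the
edges of $K_n$ instead. Call a path \emph{increasing} if the labels of its
edges increase from its first vertex to its last. Graham and
Kleitman~\cite{GK} showed that every ordering of the edges has an increasing
path of length $\Omega(\sqrt n)$. This was improved to $n^{2/3-o(1)}$ by
Milans~\cite{Milans}, and then to $n^{1-o(1)}$ by Buci\'c, Kwan, Pokrovskiy,
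Sudakov, Tran, and Wagner~\cite{BKPSTW}. In the other direction, Calderbank,
Chung, and Sturtevant~\cite{CCS} found orderings in which all increasing paths
have length at most $(\frac12+o(1))n$.

A typical ordering does much better. Let $H$ count the increasing Hamiltonian
paths in a uniformly random ordering of the edges of $K_n$. Its expectation is
only $n!/(n-1)!=n$, but Lavrov and Loh~\cite{LL} proved that it is often
positive.

\begin{theorem}[Lavrov and Loh]
  \label{thm:LL}
  We have $\Pr[H>0]\ge \frac1e-o(1)$ as $n\to\infty$.
\end{theorem}

The constant comes from the formula $\E[H^2]\sim en^2$. To prove that formula,
they classify pairs of paths by their intersections, count the dominant classes
asymptotically using a limit theorem of Wolfowitz~\cite{Wolfowitz}, and treat
three ranges of intersection sizes separately. They conjectured that $H>0$
holds \emph{asymptotically almost surely} (a.a.s.), that is, with probability
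$1-o(1)$. Martinsson~\cite{Martinsson} confirmed this by a longer argument,
which uses the second moment formula together with $\E[H^3]\sim e^3n^3$ and two
restricted versions of it.

In this paper we prove Theorem~\ref{thm:LL} without any of these formulas. The
argument leads directly to the following stronger statement, which was first
obtained in~\cite{Martinsson}.

\begin{theorem}
  \label{thm:main}
  For every $\epsilon>0$ there is a $\delta>0$ such that
  $\Pr[H\ge\delta n]\ge1-\epsilon$ for all sufficiently large $n$. In
  particular, an increasing Hamiltonian path exists a.a.s.
\end{theorem}

\noindent\textbf{Remark.} Taking $\epsilon=\frac12$ already gives
Theorem~\ref{thm:LL}. We do not recover the moment asymptotics themselves, or
the finer information in~\cite{Martinsson} on the distribution of $H/n$.

\medskip

The idea of the proof is to \emph{plant} a random Hamiltonian path $P$, by
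conditioning it to be increasing. The planted ordering typically has order $n$
other increasing Hamiltonian paths which meet $P$ in boundedly many edges, and
most pairs of them meet $P$ in disjoint sets. We then \emph{thin} $P$, keeping
a small constant fraction of its labels and drawing the rest afresh. A constant
fraction of the other paths survive. On the other hand, so little of $P$
remains that the ordering is nearly uniform again. For this last step
$\Var[H]=O(n^2)$ is enough, because any implied constant can be offset by
thinning more.

Several ingredients come from earlier work. Planting was used as a proof
technique by Achlioptas and Coja-Oghlan~\cite{AC}, and the planted ordering is
also Martinsson's starting point. Finding further solutions which overlap
little with a planted one is the key step in the spread lemma of Alweiss,
Lovett, Wu, and Zhang~\cite{ALWZ} and Frankston, Kahn, Narayanan, and
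Park~\cite{FKNP}; we follow the formulation of Mossel, Niles-Weed, Sun, and
Zadik~\cite{MNSZ}. Kahn, Narayanan, and Park~\cite{KNP} use Chebyshev's
inequality to show that a random set contains a small leftover piece of a
solution, much as we do. Sorting pairs of paths by their numbers of common
edges and common segments is taken from~\cite{LL}. What we add is the thinning
of the planted path, and a short way to obtain the bounds that it requires.

\section{The planted increasing path}
\label{sec:planted}

As in~\cite{LL}, we generate the ordering from a labeling
$f:E(K_n)\to[0,1]$ whose values are independent and uniform. Ties have
probability zero, and we ignore them. A Hamiltonian path is an ordering of the
vertices, so there are $n!$ of them. In an expression such as $A\cap B$, a
Hamiltonian path stands for its set of $m=n-1$ undirected edges. Let $I_A$ be
the indicator that $A$ is increasing under $f$, so that $\E[I_A]=1/m!$ and
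$H=\sum_A I_A$. We write $H(g)$ for the corresponding count in another
labeling $g$.

We need two facts about how increasing paths overlap. Both are proved in
Section~\ref{sec:overlaps}. Pairs and triples of paths are always ordered, and
may contain repetitions.

\begin{lemma}
  \label{lem:pairs}
  There is an absolute constant $C$ such that
  $\sum_{A,B}|A\cap B|\,\E[I_AI_B]\le Cn^2$.
\end{lemma}

\begin{lemma}
  \label{lem:triples}
  For each fixed $K$, the expected number of triples $(A,B,B')$ of increasing
  Hamiltonian paths with $|A\cap B|\le K$, $|A\cap B'|\le K$, and
  $A\cap B\cap B'\ne\emptyset$ is $O_K(n^2)$.
\end{lemma}

Since $I_A$ and $I_B$ are independent when $A\cap B=\emptyset$,
Lemma~\ref{lem:pairs} implies that $\Var[H/n]\le C$.

\subsection{Planting and thinning}

Fix an integer $s\ge2$, and construct a random labeling $g$ as follows.

\begin{enumerate}
  \item Choose a Hamiltonian path $P$ uniformly at random. Given $P$, let $f^*$
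    have the distribution of $f$ conditioned on $P$ being increasing.
  \item Independently, give each edge of $K_n$ one of $s$ colors, uniformly
    and independently. Call the color classes $R_1,\dots,R_s$.
  \item Obtain $g$ from $f^*$ by giving every edge of $P\setminus R_1$ a fresh
    uniform label.
\end{enumerate}

\begin{lemma}
  \label{lem:close}
  For every measurable set $\cD$ of labelings,
  $\bigl|\Pr[g\in\cD]-\Pr[f\in\cD]\bigr|\le\sqrt{C/s}$.
\end{lemma}

\begin{lemma}
  \label{lem:survive}
  There is a $\delta=\delta(s)>0$ such that
  $\Pr[H(g)<\delta n]\le (C+2)/s+O_s(1/n)$.
\end{lemma}

Together, these two lemmas give
\[
  \Pr[H<\delta n]\le\sqrt{\frac Cs}+\frac{C+2}{s}+O_s\Bigl(\frac1n\Bigr),
\]
and Theorem~\ref{thm:main} follows on choosing $s$ large in terms of
$\epsilon$.

\subsection{Comparing the two distributions}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
  First fix the coloring, and let $L_i=\E[H/n\mid f|_{R_i}]$. Given $P=A$, the
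  labels of $g$ on $A\cap R_1$ are those of $f^*$, and all its other labels
  are independent and uniform. As $f^*$ has density $m!\,I_A$ with respect to
  the law of $f$, it follows that $g$ has density
  $m!\,\E[I_A\mid f|_{R_1}]$. Averaging over the $n!$ choices of $A$ shows
  that $g$ has density $L_1$.

  The variables $L_i-1$ have mean zero and depend on disjoint sets of labels,
  so they are orthogonal. Each is an orthogonal projection of $H/n-1$, so
  Bessel's inequality gives
  \[
    \sum_{i=1}^s\E[(L_i-1)^2]\le\Var[H/n]\le C.
  \]
  Now average over the coloring as well. The $s$ terms become equal by
  symmetry, and so each is at most $C/s$. Hence
  $\bigl|\Pr[g\in\cD]-\Pr[f\in\cD]\bigr|\le\E|L_1-1|\le\sqrt{C/s}$.
\end{proof}

\subsection{Counting the surviving paths}

\begin{proof}[Proof of Lemma~\ref{lem:survive}]
  Set $K=s^2$ and $\delta=\frac12s^{-K-1}$. Let $\cG$ be the set of
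  $f^*$-increasing Hamiltonian paths $B$ with $|P\cap B|\le K$. By the
  definition of $(f^*,P)$, every nonnegative function $\Phi$ satisfies
  \begin{equation}
    \label{eq:plant}
    \E[\Phi(f^*,P)]=\frac1n\sum_A\E[I_A\,\Phi(f,A)].
  \end{equation}
  We use this identity three times. First,
  \[
    \Pr[H(f^*)\le 2n/s]=\frac1n\E\bigl[H\,\mathbf 1_{H\le 2n/s}\bigr]\le\frac2s.
  \]
  Second, by Lemma~\ref{lem:pairs}, the expected number of $f^*$-increasing
  Hamiltonian paths outside $\cG$ is at most $Cn/K$. By Markov's inequality,
  this number exceeds $n/s$ with probability at most $C/s$. Therefore
  \begin{equation}
    \label{eq:many}
    \Pr\bigl[|\cG|<n/s\bigr]\le\frac{C+2}{s}.
  \end{equation}
  Third, let $Z$ count the pairs $B,B'\in\cG$ with
  $P\cap B\cap B'\ne\emptyset$. Then \eqref{eq:plant} and
  Lemma~\ref{lem:triples} give $\E[Z]=O_s(n)$.

  Say that $B\in\cG$ \emph{survives} if $P\cap B\subseteq R_1$, and let $W$ be
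  the number of survivors. A survivor keeps all of its labels, so $H(g)\ge W$.
  Condition on $(f^*,P)$, and suppose that $|\cG|\ge n/s$. Each $B\in\cG$
  survives with probability at least $s^{-K}$, so $W$ has conditional mean at
  least $2\delta n$. Two paths survive independently unless they are counted
  by $Z$, so $W$ has conditional variance at most $Z$. Chebyshev's inequality
  now yields
  \[
    \Pr\bigl[W<\delta n\text{ and }|\cG|\ge n/s\bigr]
    \le\frac{\E[Z]}{(\delta n)^2}=O_s(1/n).
  \]
  Adding \eqref{eq:many} completes the proof.
\end{proof}

\section{Bounding the overlaps of increasing paths}
\label{sec:overlaps}

Lemmas~\ref{lem:pairs} and~\ref{lem:triples} both follow from one bound on the
number of increasing paths which meet a given graph in a given set of edges.

\begin{lemma}
  \label{lem:extend}
  Let $F\subseteq E(K_n)$, and condition on the labels of $F$. Let
  $S\subseteq F$ be a set of $c$ edges forming $k$ vertex-disjoint paths,
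  called its \emph{segments}, and put $d=m-c$. Let $p(S)$ be the probability
  that none of $d$ further independent uniform numbers $U_1,\dots,U_d\in[0,1]$
  falls between the labels of two adjacent edges of $S$. Then the expected
  number of increasing Hamiltonian paths $B$ with $B\cap F=S$ is at most
  \[
    2^k\,\frac{(d+1-k)!}{d!}\,p(S).
  \]
\end{lemma}

\begin{proof}
  The segments miss $n-c-k=d+1-k$ vertices. A Hamiltonian path $B$ containing
  $S$ is thus a list of $d+1$ blocks, each a segment or a missed vertex, joined
  by $d$ linking edges. It is specified by the directions of the segments, the
  relative order of the missed vertices, and a \emph{placement}, which assigns
  to each segment its position in the list. Fix the directions and the order,
  in one of $2^k(d+1-k)!$ ways.

  If $B\cap F=S$, then the linking edges lie outside $F$, so their labels, read
  along $B$, are distributed as $U_1,\dots,U_d$. Put $U_0=0$ and $U_{d+1}=1$.
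  The probability that $B$ is increasing is then at most the probability of the
  following event: $U_1<\dots<U_d$, and each segment has all its labels in
  $(U_{j-1},U_j)$, where $j$ is its position. Different placements give
  disjoint events, since the $U_i$ determine the position of every segment. In
  each of these events, the $U_i$ are increasing and none falls between the
  labels of two adjacent edges of $S$. So their probabilities sum to at most
  $p(S)/d!$.
\end{proof}

\subsection{Estimating pairs}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
  Since $\sum_A\E[I_A]=n$, it suffices to fix $A$, condition on $I_A=1$, and
  show that $\sum_B|A\cap B|\,I_B$ has expectation $O(n)$. We apply
  Lemma~\ref{lem:extend} with $F=A$.

  For $1\le c\le m$ and $1\le k\le\min(c,d+1)$, where $d=m-c$, there are
  $\binom{c-1}{k-1}\binom{d+1}{k}$ sets $S\subseteq A$ with $c$ edges and $k$
  segments: choose the segment lengths, and then choose $k$ of the $d+1$ spaces
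  around the unused edges. For each such $S$, the average of $p(S)$ over the
  labels of $A$ is $\binom{2d+k}{d}\big/\binom{m+d}{d}$. Indeed, the $d$
  further numbers are distributed among the $m+1$ gaps around the labels of
  $A$ in one of $\binom{m+d}{d}$ equally likely patterns. The adjacent pairs of
  $S$ forbid $c-k$ gaps, leaving $d+k+1$ gaps and hence $\binom{2d+k}{d}$
  patterns. Our expectation is therefore at most $\sum_{c,k}t_{c,k}$, where
  \[
    t_{c,k}=\frac{2^k}{k!}\,(d+1)\,c\binom{c-1}{k-1}
    \binom{2d+k}{d}\bigg/\binom{m+d}{d}.
  \]

  We bound all of these terms at once, using three inequalities:
  \begin{align}
    \label{eq:one}
    c\binom{c-1}{k-1}&\le\frac{(k+2)^3}{(c+1)^2}\binom{c+2}{k+2},\\
    \label{eq:two}
    \binom{2d+k}{d}&\le 8^k\binom{2d+1}{d+1-k},\\
    \label{eq:three}
    \binom{c+2}{k+2}\binom{2d+1}{d+1-k}&\le\binom{m+d+3}{d+3}
    \le\frac{(2n)^3}{(d+1)^3}\binom{m+d}{d}.
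  \end{align}
  Inequality \eqref{eq:one} is immediate from the factorials. In
  \eqref{eq:two}, the ratio of the two binomial coefficients is
  $\prod_{i=1}^{k-1}\frac{2d+1+i}{d+1-k+i}$. Each factor decreases with $d$,
  so the product is largest at $d=k-1$, where it equals
  $\binom{3k-2}{k-1}\le8^k$. In \eqref{eq:three}, the left side is one term of
  Vandermonde's convolution for the middle, and the last step uses
  $m+d+3\le2n$.

  Combining these, and noting that $(c+1)+(d+1)>n$, we obtain
  \[
    t_{c,k}\le\frac{16^k(k+2)^3}{k!}\cdot\frac{8n^3}{(c+1)^2(d+1)^2}
    \le 8n\cdot\frac{16^k(k+2)^3}{k!}
    \left(\frac1{c+1}+\frac1{d+1}\right)^2.
  \]
  The factor involving $k$ has a convergent sum, and the last factor sums over
  $c$ to at most $4\sum_{j\ge1}j^{-2}$. Hence $\sum_{c,k}t_{c,k}=O(n)$.
\end{proof}

\subsection{Estimating triples}

\begin{proof}[Proof of Lemma~\ref{lem:triples}]
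  Fix $B$ and $B'$, and condition on the labels of $F=B\cup B'$, a graph of
  maximum degree at most $4$. If $A$ completes a triple, then $S=A\cap F$ is a
  union of vertex-disjoint paths which has at most $2K$ edges, at least one of
  them in $B\cap B'$. The number of such $S$ with $k$ segments is
  $O_K(|B\cap B'|\,n^{k-1})$: once we choose an edge of $B\cap B'$ in one
  segment and a vertex in each of the others, only $O_K(1)$ possibilities
  remain. By Lemma~\ref{lem:extend}, with $p(S)\le1$ and $d\ge m-2K$, each $S$
  accounts for $O_K(n^{1-k})$ increasing paths $A$ in expectation. Summing over
  $k\le2K$, the conditional expected number of choices for $A$ is
  $O_K(|B\cap B'|)$. The expected number of triples is therefore at most
  \[
    O_K(1)\sum_{B,B'}|B\cap B'|\,\E[I_BI_{B'}],
  \]
  which is $O_K(n^2)$ by Lemma~\ref{lem:pairs}.
\end{proof}

\end{document}
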